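\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ka}{K\"{a}hler}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conic K\"{a}hler-Einstein metrics]{A short construction of conic K\"{a}hler-Einstein metrics along simple normal crossing divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin and Shen on the existence and uniqueness of $C^{2,\alpha,\B}$ conical \ka-Einstein metrics along a simple normal crossing divisor, on a \ka-Einstein Fano manifold without holomorphic vector fields. The Laplacian estimate and the H\"older estimate both come from the Bochner formula for the differential of a holomorphic function. No curvature of a background conic metric is computed, and no regularity theorem for conic metrics is quoted.
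\end{abstract}

\maketitle

\section{Introduction}

\ka\ metrics with cone singularities along a divisor have been studied intensively since Donaldson's paper \cite{Do}, see for instance \cite{Ber} \cite{JMR} \cite{GP}. In the proof of the Yau-Tian-Donaldson conjecture \cite{CDS} \cite{Ti12} the cone angle is opened up to $2\pi$. One may also start from a smooth \ka-Einstein metric and ask how far the angle can be closed. Li-Sun \cite{LS} and Song-Wang \cite{SW} treated a smooth divisor, and Lin-Shen \cite[Theorem 1.1]{LinS} treated simple normal crossing divisors. We give a simpler proof of the theorem of Lin and Shen, in the following slightly stronger form.

\begin{theorem}\label{mainthm}
Let $M$ be a \ka-Einstein Fano manifold of dimension $n$ with no nonzero holomorphic vector field. Let $D=\sum_{r=1}^{m}D_{r}$ be a simple normal crossing divisor with semi-ample components, and let $c_{r}>0$ and $\mu,\beta_{r}\in(0,1)$ be real numbers with
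\[
\sum_{r=1}^{m}c_{r}[D_{r}]=c_{1}(M),\qquad 1-\beta_{r}=(1-\mu)c_{r}.
\]
If $c_{r}\leq1$ for all $r$, then $2\pi c_{1}(M)$ contains a unique conical \ka-Einstein metric with cone angle $2\pi\beta_{r}$ along each $D_{r}$. It is of class $C^{2,\alpha,\B}$ for some $\alpha\in(0,1)$ depending only on $n$ and $\B=(\beta_{1},\dots,\beta_{m})$.

More generally, there is $\delta=\delta(M)>0$ such that the same conclusion holds, with no bound on the $c_{r}$, whenever
\begin{equation}\label{eq:hyp}
(1+\delta)\beta_{r}>\mu\quad\text{for all }r.
\end{equation}
\end{theorem}

Since $c_{r}\leq1$ means $\beta_{r}\geq\mu$, it is enough to prove the second statement.

\begin{remark}
The hypothesis printed in \cite{LinS} is that each $r$ satisfies either $c_{r}>1$, or $c_{r}=1$ and a lower bound on a positivity threshold $\lambda_{r}$. The inequality $c_{r}>1$ is a misprint for $c_{r}<1$, which is what the proof there uses \cite[Proposition 2.7]{LinS}. As printed, the statement is false. Indeed, the Fermat cubic threefold is \ka-Einstein \cite{Ti87} and has finite automorphism group. A smooth hyperplane section has coefficient $2$, and by \cite[Theorem 1.4]{LS} there is no conical \ka-Einstein metric along it with $\beta<1/3$. Theorem \ref{mainthm} contains the intended statement, with no condition on $\lambda_{r}$, and it covers coefficients $c_{r}>1$ when $\mu$ is close to $1$.
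\end{remark}

By an \emph{adapted chart} we mean holomorphic coordinates on a neighborhood of a closed polydisc $\bar{U}$ centered at $0$, in which the components of $D$ meeting the chart are $\{z_{1}=0\},\dots,\{z_{k}=0\}$, $k\geq0$. In such a chart we write $2\pi\beta_{j}$ for the angle along $\{z_{j}=0\}$ if $j\leq k$, and we put $\beta_{j}=1$ if $j>k$. Set
\[
\xi_{j}=\beta_{j}|z_{j}|^{\beta_{j}-1}dz_{j},\qquad
\omega_{cone}=\sqrt{-1}\sum_{j=1}^{n}\xi_{j}\wedge\bar{\xi}_{j},\qquad
x_{j}=|z_{j}|^{\beta_{j}-1}z_{j}.
\]
A \emph{conical \ka-Einstein metric} is a closed positive $(1,1)$-current $\omega$ with bounded local potentials which, on $M\setminus D$, is a smooth \ka\ metric with $\Ric(\omega)=\mu\omega$ and is uniformly equivalent to $\omega_{cone}$ in each adapted chart.

The H\"older classes are those of \cite{Do} \cite{dBS}. A function is $C^{\alpha,\B}$ if it is $\alpha$-H\"older in the coordinates $x$. A form $\sum f_{j}\xi_{j}$ or $\sqrt{-1}\sum h_{a\bar{b}}\,\xi_{a}\wedge\bar{\xi}_{b}$ is $C^{\alpha,\B}$ if its coefficients are, and if $f_{j}$, $h_{j\bar{b}}$ and $h_{b\bar{j}}$ vanish on $\{z_{j}=0\}$ for $j\leq k$, $b\neq j$. A potential $\varphi$ is $C^{2,\alpha,\B}$ if $\varphi$, $\partial\varphi$ and $\ddb\varphi$ are $C^{\alpha,\B}$.

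The proof in \cite{LinS} combines a log $\alpha$-invariant estimate, interpolation, Ko{\l}odziej's estimates, the Laplacian estimate of Datar-Song \cite{DS} and Tian's third order estimate \cite{Ti14}. In turn, \cite{DS} rests on the existence theorem and the curvature bound of \cite{JMR}. The quickest other route known to us is to check properness, take a weak solution from \cite{BBEGZ}, and apply Theorems A and B of Guenancia-P\u{a}un \cite{GP}. Most of the work then lies in those two theorems. The first requires the curvature tensor of a regularized conic metric. The second is an Evans-Krylov theory on branched covers for rational angles, followed by a limit in the angles. Our proof uses none of these results. It has three steps.

First, we run Aubin's continuity path \cite{Au} backwards from the smooth \ka-Einstein metric, as Bando and Mabuchi did \cite{BM}, with a smoothed divisor as in \cite{CDS} \cite{Ti12} \cite{LinS}. Properness follows from Jensen's inequality. This use of entropy is in the spirit of Berman \cite{Ber}. It is an analytic form of the known interpolation between $M$ and a log canonical Calabi-Yau pair, see \cite{LS} \cite{ADL}.

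Second, we estimate the length of each coordinate differential $dz_{j}$ separately. The singular term in the resulting inequality is cancelled by the Ricci curvature of the solution. The charts are then combined by taking a maximum, as in Richberg's gluing \cite{Ri}. This is a variant of the Chern-Lu method of \cite{JMR}. The closest earlier argument is that of C. Yao \cite{Yao}, who compares with local models for a smooth divisor, using Moser iteration and an auxiliary cone angle.

Third, we prove the following local statement directly.

\begin{theorem}\label{thm-local}
Let $n\geq2$, let $U$ be a polydisc as above, and let $D=\{z_{1}\cdots z_{k}=0\}$. Let $\omega$ be a \ka\ metric on $U\setminus D$ with $\Ric(\omega)=\mu\omega$, $\mu\in\mathbb{R}$, and $K^{-1}\omega_{cone}\leq\omega\leq K\omega_{cone}$. Then $\omega$ is $C^{\alpha,\B}$ on compact subsets of $U$, for some $\alpha\in(0,1)$ depending only on $n$ and $\B$.
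\end{theorem}

We show that the distance from $\omega$ to the parallel forms of the flat cone decays geometrically on shrinking balls. The scheme, which pairs a Green function estimate with a Poincar\'e inequality, is borrowed from the regularity theory of harmonic maps \cite{HW} \cite{GH} \cite{Jo}. Holonomy also enters through a Poincar\'e type inequality in \cite{Ti14}, and a related subharmonicity is used in the smooth case in \cite{LLZ}.

We quote the Moser-Trudinger inequality for smooth \ka-Einstein manifolds and Berndtsson's uniqueness theorem, both of which are also inputs of \cite{LinS}. The other results we quote are classical estimates for smooth \ka\ metrics and for linear equations in divergence form.

\section{Basic setting and energy functionals}

Let $\omega_{0}\in2\pi c_{1}(M)$ be the smooth metric with $\Ric(\omega_{0})=\omega_{0}$. Note that $n\geq2$, since $\mathbb{P}^{1}$ has holomorphic vector fields. We write $\omega_{\varphi}=\omega_{0}+\ddb\varphi$, and $\Delta u=\tr_{\omega}\ddb u$ for the Laplacian of a metric $\omega$.

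Let $S_{r}$ be a defining section of $D_{r}$. By semi-ampleness, its line bundle has a Hermitian metric with curvature $\Theta_{r}\geq0$. Put $\tau_{r}=\sqrt{-1}\langle\nabla S_{r},\nabla S_{r}\rangle\geq0$. In an adapted chart with $D_{r}=\{z_{j}=0\}$ and $\|S_{r}\|^{2}=|z_{j}|^{2}e^{-\ell}$, this is
\begin{equation}\label{eq:tau}
\tau_{r}=e^{-\ell}\sqrt{-1}\,(dz_{j}-z_{j}\partial\ell)\wedge\overline{(dz_{j}-z_{j}\partial\ell)}.
\end{equation}
For $\epsilon\in[0,1]$ let $N_{r}=\|S_{r}\|^{2}+\epsilon$. Then $\ddb N_{r}=\tau_{r}-\|S_{r}\|^{2}\Theta_{r}$ and $\sqrt{-1}\partial N_{r}\wedge\bar{\partial}N_{r}=\|S_{r}\|^{2}\tau_{r}$. Hence for $\epsilon>0$, with $C$ independent of $\epsilon$,
\begin{gather}
\chi_{r}:=\Theta_{r}+\ddb\log N_{r}=\frac{\epsilon\,\tau_{r}}{N_{r}^{2}}+\frac{\epsilon\,\Theta_{r}}{N_{r}}\geq0,\label{eq:chi}\\
\ddb N_{r}^{\beta_{r}}\geq\beta_{r}^{2}N_{r}^{\beta_{r}-1}\tau_{r}-C\omega_{0}.\label{eq:power}
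\end{gather}
Choose a smooth function $h$ with $\omega_{0}+\ddb h=\sum c_{r}\Theta_{r}$, and put
\[
\psi_{\epsilon}=h+\sum_{r}c_{r}\log N_{r}.
\]
After subtracting a constant from $h$ we have $\psi_{0}\leq\psi_{\epsilon}\leq0$. The conical Monge-Amp\`ere equation is
\begin{equation}\label{eq:cma}
\omega_{\varphi}^{n}=e^{-\mu\varphi-(1-\mu)\psi_{0}}\omega_{0}^{n}.
\end{equation}
By the Poincar\'e-Lelong formula it gives $\Ric(\omega_{\varphi})=\mu\omega_{\varphi}+2\pi\sum(1-\beta_{r})[D_{r}]$. Conversely, if $\omega_{\varphi}$ is a conical \ka-Einstein metric, then the logarithm of the ratio of the two sides of \eqref{eq:cma} is bounded and pluriharmonic on $M\setminus D$, hence constant. So $\varphi$ solves \eqref{eq:cma} after adding a constant. Here and below we use that the Monge-Amp\`ere measure of a bounded potential does not charge $D$.

\begin{definition}
Let $V=\int_{M}\omega_{0}^{n}$, $dV=\omega_{0}^{n}/V$ and $\MA(\varphi)=\omega_{\varphi}^{n}/V$. For a smooth \ka\ potential $\varphi$, let $E(\varphi)$ be the energy determined by $E(0)=0$ and $\frac{d}{dt}E(\varphi_{t})=\int\dot{\varphi}_{t}\MA(\varphi_{t})$. Set
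\begin{gather*}
I=\int\varphi\,(dV-\MA(\varphi)),\qquad J=\int\varphi\,dV-E,\\
\Phi=I-J=E-\int\varphi\MA(\varphi),\qquad H=\int\log\frac{\omega_{\varphi}^{n}}{\omega_{0}^{n}}\,\MA(\varphi).
\end{gather*}
\end{definition}

It is standard \cite{Ti00} that $0\leq\Phi\leq nJ$ and $I\leq(n+1)\Phi$. Since $M$ is \ka-Einstein and has no holomorphic vector field, the Moser-Trudinger inequality of Tian \cite{Ti97}, in the linear form of \cite[Theorem 1]{PSSW}, gives constants $\delta,C>0$ such that for all smooth \ka\ potentials
\begin{equation}\label{eq:MT}
-E(\varphi)-\log\int e^{-\varphi}dV\geq n\delta J(\varphi)-C.
\end{equation}
This is the $\delta$ of Theorem \ref{mainthm}. From now on we assume \eqref{eq:hyp}. We can then fix $c_{*}>\max_{r}c_{r}$ with
\begin{equation}\label{eq:cstar}
(1+\delta)\bigl(1-c_{*}(1-\mu)\bigr)>\mu.
\end{equation}
Because $D$ has simple normal crossings and $c_{r}/c_{*}<1$, we have $\int e^{-\psi_{0}/c_{*}}dV<\infty$.

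\begin{proposition}\label{prop-proper}
There are $\kappa,C_{0}>0$ such that for all $t\in[\mu,1]$, all $\epsilon\in(0,1]$ and all smooth \ka\ potentials $\varphi$, the twisted Mabuchi functional satisfies
\[
\nu_{t}(\varphi):=H+(1-t)\int\psi_{\epsilon}\MA(\varphi)-t\Phi\geq\kappa\Phi-C_{0}.
\]
\end{proposition}

\begin{proof}
Jensen's inequality gives $\int u\MA(\varphi)\leq H+\log\int e^{u}dV$ for every smooth $u$. With $u=-\varphi$ and \eqref{eq:MT} we get $H\geq(1+\delta)\Phi-C$. With $u=-\psi_{\epsilon}/c_{*}$ we get $\int\psi_{\epsilon}\MA(\varphi)\geq-c_{*}H-C$. Since $1-c_{*}(1-t)>0$,
\[
\nu_{t}\geq\bigl[(1+\delta)\bigl(1-c_{*}(1-t)\bigr)-t\bigr]\Phi-C.
\]
The bracket is affine in $t$. It equals $\delta$ at $t=1$ and is positive at $t=\mu$ by \eqref{eq:cstar}.
\end{proof}

\section{Continuity path and uniform $C^{0}$-estimate}

For $\epsilon\in(0,1]$ and $t\in[\mu,1]$ consider the smooth equation
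\begin{equation}\label{eq:path}
\omega_{\varphi_{t}}^{n}=e^{-t\varphi_{t}-(1-t)\psi_{\epsilon}}\omega_{0}^{n}.
\end{equation}
At $t=1$ it has the solution $\varphi_{1}=0$. By \eqref{eq:chi}, every solution satisfies
\begin{equation}\label{eq:ric}
\Ric(\omega_{\varphi_{t}})=t\omega_{\varphi_{t}}+(1-t)\sum_{r}c_{r}\chi_{r}\geq t\omega_{\varphi_{t}}.
\end{equation}

\begin{theorem}\label{thm-C0}
For each $\epsilon\in(0,1]$, equation \eqref{eq:path} has a smooth solution at $t=\mu$, and these solutions are bounded independently of $\epsilon$.
\end{theorem}

\begin{proof}
The linearization of \eqref{eq:path} is $\Delta+t$. By \eqref{eq:ric} and the Bochner formula, the $(1,0)$-gradient of a function in its kernel is holomorphic, hence zero. So $\Delta+t$ is invertible, and every solution continues uniquely to nearby $t$. For fixed $\epsilon$, a $C^{0}$-bound implies bounds on all derivatives \cite{Yau} \cite{Au}. It therefore suffices to bound a smooth family $\varphi_{t}$, $t\in(t_{0},1]$, with $t_{0}\geq\mu$ and $\varphi_{1}=0$, independently of $t$ and $\epsilon$.

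Write $\MA=\MA(\varphi_{t})$. The equation gives $H=-t\int\varphi_{t}\MA-(1-t)\int\psi_{\epsilon}\MA$, so that
\[
y(t):=\nu_{t}(\varphi_{t})=-tE(\varphi_{t}).
\]
Differentiating $\int e^{-t\varphi_{t}-(1-t)\psi_{\epsilon}}dV=1$ gives $t\int\dot{\varphi}_{t}\MA=\int(\psi_{\epsilon}-\varphi_{t})\MA$. Using $\psi_{\epsilon}\leq0$ and Proposition \ref{prop-proper}, we find
\[
y'=-\Phi-\int\psi_{\epsilon}\MA\geq-\Phi\geq-\frac{y+C_{0}}{\kappa}.
\]
Thus $e^{t/\kappa}(y+C_{0})$ is nondecreasing. Since $y(1)=0$, we get $\kappa\Phi\leq y+C_{0}\leq e^{1/\kappa}C_{0}$. So $I(\varphi_{t})\leq C$.

Both $\omega_{0}$ and $\omega_{\varphi_{t}}$ have volume $V$ and Ricci curvature at least $\mu$. By Myers' theorem and \cite[Theorem 3.2]{BM}, their Green functions have a uniform lower bound. Since $\Delta_{\omega_{0}}\varphi_{t}>-n$ and $\Delta_{\omega_{\varphi_{t}}}\varphi_{t}<n$, Green's formula gives
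\[
\sup\varphi_{t}\leq\int\varphi_{t}\,dV+C,\qquad \inf\varphi_{t}\geq\int\varphi_{t}\MA-C.
\]
So the oscillation of $\varphi_{t}$ is at most $I(\varphi_{t})+C\leq C$. Finally, $1\leq\int e^{-(1-t)\psi_{\epsilon}}dV\leq\int e^{-\psi_{0}/c_{*}}dV$. Integrating \eqref{eq:path} therefore gives $\sup\varphi_{t}\geq0$ and $\inf\varphi_{t}\leq C$.
\end{proof}

\section{Laplacian estimate and higher regularity}

Let $f$ be a local holomorphic function on a \ka\ manifold, and let $X$ be the $(1,0)$-vector field dual to $df$. The Bochner formula reads
\begin{equation}\label{eq:bochner}
\Delta|df|^{2}=|\nabla df|^{2}+\Ric(X,\bar{X}).
\end{equation}
Since $\bigl|\partial|df|^{2}\bigr|\leq|\nabla df|\,|df|$, it implies, where $df\neq0$,
\begin{equation}\label{eq:logbochner}
\Delta\log|df|^{2}\geq\Ric(e_{1},\bar{e}_{1}),\qquad e_{1}=X/|X|\perp\ker df.
\end{equation}

Let $\varphi=\varphi^{\epsilon}$ be the solution given by Theorem \ref{thm-C0}, and let $\omega=\omega_{\varphi}$. All constants below are independent of $\epsilon$. We compare $\omega$ with the Hermitian form
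\[
\hat{\omega}=\omega_{0}+\sum_{r}N_{r}^{\beta_{r}-1}\tau_{r}.
\]
In an adapted chart $U$, put $q_{j}=N_{r}^{\beta_{r}-1}$ if $\{z_{j}=0\}=D_{r}$, and $q_{j}=1$ if $j>k$. Then $q_{j}\geq C^{-1}$ and $q_{j}|z_{j}|^{2}\leq C$. So \eqref{eq:tau} shows that on $\bar{U}$
\begin{equation}\label{eq:model}
C^{-1}\hat{\omega}\leq\sqrt{-1}\sum_{j}q_{j}\,dz_{j}\wedge d\bar{z}_{j}\leq C\hat{\omega}.
\end{equation}

\begin{lemma}\label{lem-cancel}
The functions $u_{U,j}=\log\bigl(q_{j}|dz_{j}|_{\omega}^{2}\bigr)$ satisfy $\Delta u_{U,j}\geq-C\tr_{\omega}\omega_{0}$ on $U$.
\end{lemma}

\begin{proof}
For $j>k$ this follows from \eqref{eq:logbochner} and $\Ric(\omega)\geq0$. Let $\{z_{j}=0\}=D_{r}$. At a given point choose an $\omega$-unitary frame $e_{1},\dots,e_{n}$ such that $e_{2},\dots,e_{n}$ span $\ker dz_{j}$. By \eqref{eq:ric}, \eqref{eq:logbochner} and \eqref{eq:chi},
\[
\Delta\log|dz_{j}|^{2}\geq(1-\beta_{r})\chi_{r}(e_{1},\bar{e}_{1}),\qquad
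\Delta\log q_{j}\geq-(1-\beta_{r})\sum_{i=1}^{n}\chi_{r}(e_{i},\bar{e}_{i}).
\]
When we add these, the terms in $e_{1}$ cancel. On $\ker dz_{j}$ we have $\tau_{r}\leq C\|S_{r}\|^{2}\omega_{0}$ by \eqref{eq:tau}. Since $\epsilon\|S_{r}\|^{2}\leq N_{r}^{2}$, it follows from \eqref{eq:chi} that $\chi_{r}\leq C\omega_{0}$ on $\ker dz_{j}$. This bounds the remaining terms.
\end{proof}

\begin{proposition}\label{prop-laplacian}
We have $C^{-1}\hat{\omega}\leq\omega\leq C\hat{\omega}$ on $M$.
\end{proposition}

\begin{proof}
Fix finitely many adapted charts $U$ such that smaller polydiscs $U'\Subset U$ cover $M$. By \eqref{eq:model} there is a constant $L$ with
\begin{equation}\label{eq:L}
\Bigl|\max_{j}u_{U,j}-\log\tr_{\omega}\hat{\omega}\Bigr|\leq L\quad\text{on each }\bar{U}.
\end{equation}
Choose smooth functions $\rho_{U}\leq0$ on $\bar{U}$ with $\rho_{U}=0$ on $U'$ and $\rho_{U}=-2L-1$ on $\partial U$. By \eqref{eq:power}, a small fixed positive multiple $\phi$ of $\sum_{r}N_{r}^{\beta_{r}}$ satisfies $\omega_{0}+\ddb\phi\geq C^{-1}\hat{\omega}$, and $\phi$ is uniformly bounded. Put
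\[
Q_{U,j}=u_{U,j}+\rho_{U}-A(\varphi-\phi).
\]
By Lemma \ref{lem-cancel} and $\omega_{0}\leq\hat{\omega}$, for a large fixed $A$ we have
\[
\Delta Q_{U,j}\geq-C\tr_{\omega}\omega_{0}+A\tr_{\omega}(\omega_{0}+\ddb\phi)-An\geq\tr_{\omega}\hat{\omega}-An.
\]

Maximize $Q_{U,j}(p)$ over all $U$, all $j$ and all $p\in\bar{U}$. The maximum cannot occur with $p\in\partial U$. Indeed $p\in W'$ for some chart $W$, and then \eqref{eq:L} would give $\max_{l}Q_{W,l}(p)\geq Q_{U,j}(p)+1$. So $p$ is an interior point, and $\tr_{\omega}\hat{\omega}\leq An$ at $p$. As $\varphi-\phi$ is uniformly bounded, \eqref{eq:L} shows first that all $Q_{U,j}\leq C$, and then that $\tr_{\omega}\hat{\omega}\leq C$ on every $U'$. Thus $\omega\geq C^{-1}\hat{\omega}$. By \eqref{eq:path} and \eqref{eq:model} we have $\omega^{n}\leq C\hat{\omega}^{n}$, which gives the upper bound.
\end{proof}

The lower order part of the H\"older norm is controlled by potential theory in one variable. Fix $0<\gamma<\min_{r}\min\{\beta_{r},1-\beta_{r}\}$.

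\begin{lemma}\label{lem-gradient}
Let $\varphi$ be bounded on an adapted chart $U$ and smooth off $D$, with $\ddb\varphi$ bounded with respect to $\omega_{cone}$. Then $\varphi$ and $\partial\varphi$ are $C^{\gamma/2,\B}$ on smaller polydiscs.
\end{lemma}

\begin{proof}
We may take $U$ to be the unit polydisc. We have $|\varphi_{z_{j}\bar{z}_{l}}|\leq C|z_{j}|^{\beta_{j}-1}|z_{l}|^{\beta_{l}-1}$. Freeze all variables except $z_{j}$, at values off $D$. Then $\varphi$ differs from the logarithmic potential of its Laplacian in $z_{j}$ by a uniformly bounded harmonic function, whose singularity at $0$ is removable. Hence on a smaller disc
\[
|\varphi_{z_{j}}|\leq C+C\int_{|y|<1}\frac{|y|^{2\beta_{j}-2}}{|z_{j}-y|}\,dA(y).
\]
This is bounded if $j>k$. If $j\leq k$, put $s=\beta_{j}+\gamma<\min\{1,2\beta_{j}\}$. By scaling, the integral is at most $\int_{\mathbb{C}}|y|^{s-2}|z_{j}-y|^{-1}dA=C|z_{j}|^{s-1}$. So the coefficients $f_{j}=\beta_{j}^{-1}|z_{j}|^{1-\beta_{j}}\varphi_{z_{j}}$ of $\partial\varphi$ are bounded, and $|f_{j}|\leq C|z_{j}|^{\gamma}$ for $j\leq k$. In particular $\varphi$ is Lipschitz in $x$.

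Differentiating $f_{j}$ now gives $|\partial f_{j}/\partial\bar{z}_{l}|\leq C|z_{l}|^{\gamma-1}$ for all $j,l$. The right side lies in $L^{q}$ of the $z_{l}$-disc for $2/q=1-\gamma/2$. In that variable $f_{j}$ is therefore a uniformly bounded holomorphic function plus the Cauchy transform of an $L^{q}$ function. So it is H\"older with exponent $1-2/q=\gamma/2$, uniformly in the other variables. Changing one variable at a time, $f_{j}$ is $\gamma/2$-H\"older in $z$. It is then $\gamma/2$-H\"older in $x$, because $z$ is a Lipschitz function of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{thm-C0} and Proposition \ref{prop-laplacian}, on each compact subset of $M\setminus D$ the $\varphi^{\epsilon}$ are uniformly bounded and their metrics are uniformly equivalent to $\omega_{0}$. The usual interior Evans-Krylov and Schauder estimates \cite{Bl} give a sequence $\epsilon\to0$ along which $\varphi^{\epsilon}\to\varphi$ in $C^{\infty}_{loc}(M\setminus D)$. The limit is bounded, so it extends to an $\omega_{0}$-plurisubharmonic solution of \eqref{eq:cma}. By Proposition \ref{prop-laplacian} and \eqref{eq:model}, $\omega_{\varphi}$ is uniformly equivalent to $\omega_{cone}$ in each adapted chart. It is thus a conical \ka-Einstein metric.

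By Theorem \ref{thm-local}, proved in the next section, $\omega_{\varphi}$ is $C^{\alpha,\B}$. We may assume $\alpha\leq\gamma/2$. The smooth form $\omega_{0}$ is also $C^{\alpha,\B}$, because $dz_{j}=\beta_{j}^{-1}|x_{j}|^{1/\beta_{j}-1}\xi_{j}$. Together with Lemma \ref{lem-gradient}, this gives $\varphi\in C^{2,\alpha,\B}$.

Finally, Berndtsson's theorem (\cite[Section 7]{Bern}, see also \cite[Theorem 5.1]{BBEGZ}) states that if $\varphi$ and $\varphi'$ are bounded $\omega_{0}$-plurisubharmonic solutions of \eqref{eq:cma}, then $\omega_{\varphi'}$ is the pullback of $\omega_{\varphi}$ by the time one flow of a holomorphic vector field on $M$. That vector field is zero, so the metric is unique.
\end{proof}

\section{Proof of Theorem \ref{thm-local}}

Write $x_{j}=|x_{j}|e^{\sqrt{-1}\theta_{j}}$. The cone metric is $\sum(d|x_{j}|^{2}+\beta_{j}^{2}|x_{j}|^{2}d\theta_{j}^{2})$ up to a constant factor, so it is uniformly equivalent to the Euclidean metric in $x$. In this section, distances, balls $B_{R}=B_{R}(p)$ and integrals are Euclidean in $x$, and suprema are taken off $D$. The center $p$ may lie on $D$. Constants $C$ depend only on $n$, $\B$ and $K$.

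The multivalued functions $w_{j}=z_{j}^{\beta_{j}}$ are local holomorphic coordinates off $D$, and $\omega_{cone}=\sqrt{-1}\sum dw_{j}\wedge d\bar{w}_{j}$. Write
\[
\omega=\sqrt{-1}\sum_{a,b}g_{a\bar{b}}\,dw_{a}\wedge d\bar{w}_{b},\qquad
\Sigma=\sum_{a,b,l}\Bigl|\frac{\partial g_{a\bar{b}}}{\partial w_{l}}\Bigr|^{2}.
\]
The function $\Sigma$ is single valued. We will use the following holonomy property of the coefficients of any $(1,1)$-form.
\begin{itemize}
\item[$(*)$] Let $j\leq k$. Continuation around a circle $|x_{j}|=const$, with the other coordinates fixed, multiplies the entries $(j,b)$ and $(b,j)$, $b\neq j$, by $e^{\mp2\pi\sqrt{-1}\beta_{j}}\neq1$. It leaves the other entries unchanged.
\end{itemize}

A real $(1,1)$-form $P$ on $B_{R}\setminus D$ is \emph{parallel} if its coefficients in the coordinates $w$ are locally constant. Let $\PP(B_{R})$ be the set of parallel forms with $K^{-1}\omega_{cone}\leq P\leq K\omega_{cone}$. For $P\in\PP(B_{R})$, with eigenvalues $\Lambda_{i}\in[K^{-2},K^{2}]$ with respect to $\omega$, put
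\[
v_{P}=\tr_{\omega}P-n-\log\frac{P^{n}}{\omega^{n}}=\sum_{i}(\Lambda_{i}-1-\log\Lambda_{i}).
\]
Then
\begin{equation}\label{eq:vP}
C^{-1}|\omega-P|^{2}\leq v_{P}\leq C|\omega-P|^{2}.
\end{equation}
Locally $P=\sqrt{-1}\sum df_{a}\wedge d\bar{f}_{a}$ with $f_{a}$ linear in $w$, so $\tr_{\omega}P=\sum|df_{a}|^{2}$. The tensors $\nabla df_{a}$ are contractions of the $df_{a}$ with the Christoffel symbols $g^{i\bar{d}}\partial_{l}g_{b\bar{d}}$, so $\sum|\nabla df_{a}|^{2}\geq C^{-1}\Sigma$. Also $\Delta\log(P^{n}/\omega^{n})=\tr_{\omega}\Ric(\omega)=n\mu$. With $b_{0}=|\mu|nK^{2}$, formula \eqref{eq:bochner} gives
\begin{equation}\label{eq:sub}
\Delta v_{P}=\sum_{a}|\nabla df_{a}|^{2}+\mu(\tr_{\omega}P-n)\geq C^{-1}\Sigma-b_{0}.
\end{equation}

\begin{lemma}\label{lem-linear}
If $B_{2R}\subset U$ and $P\in\PP(B_{2R})$, then
\begin{align}
R^{2-2n}\int_{B_{R}}\Sigma&\leq C\Bigl(\sup_{B_{2R}}v_{P}-\sup_{B_{R}}v_{P}+b_{0}R^{2}\Bigr),\label{eq:green}\\
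\sup_{B_{R}}v_{P}&\leq C\Bigl(R^{-2n}\int_{B_{2R}}v_{P}+b_{0}R^{2}\Bigr).\label{eq:moser}
\end{align}
\end{lemma}

\begin{proof}
In the coordinates $x$, the metric $\omega$ is uniformly equivalent to the Euclidean one. So $\Delta$ is a uniformly elliptic symmetric operator in divergence form with bounded measurable coefficients, divided by a density which is bounded above and below.

Since $D$ has real codimension two, there are logarithmic cutoffs $0\leq\zeta_{i}\leq1$ which vanish near $D$, tend to $1$ off $D$, and satisfy $\int|\nabla\zeta_{i}|^{2}\to0$. Let $0\leq\eta\in C_{c}^{\infty}(B_{2R})$. As $v_{P}$ is bounded and nonnegative, testing \eqref{eq:sub} against $\eta^{2}\zeta_{i}^{2}v_{P}$ bounds $\int\eta^{2}\zeta_{i}^{2}|\nabla v_{P}|^{2}$ independently of $i$. So $v_{P}\in W^{1,2}_{loc}(B_{2R})$. Testing against $\eta\zeta_{i}$ and using Fatou's lemma, we see that \eqref{eq:sub} holds weakly on all of $B_{2R}$. Now \eqref{eq:moser} is Moser's local boundedness estimate for subsolutions \cite[Theorem 4.1]{HL}.

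Let $G$ be the Dirichlet Green function of $-\Delta$ on $B_{3R/2}$. By Littman-Stampacchia-Weinberger \cite{LSW}, $G(x,y)\leq C|x-y|^{2-2n}$, and $G\geq C^{-1}R^{2-2n}$ on $B_{R}\times B_{R}$. The function $u=\sup_{B_{2R}}v_{P}-v_{P}$ is nonnegative, and $-\Delta u\geq C^{-1}\min\{\Sigma,i\}-b_{0}$ for every $i>0$. By the maximum principle, $u$ dominates the Green potential of the right side. Letting $i\to\infty$, we obtain $u\geq C^{-1}R^{2-2n}\int_{B_{R}}\Sigma-Cb_{0}R^{2}$ on $B_{R}$. This is \eqref{eq:green}.
\end{proof}

\begin{lemma}\label{lem-poincare}
Let $\lambda=3\sqrt{n}$. If $B_{\lambda R}\subset U$, there is $P\in\PP(B_{R})$ with
\[
\int_{B_{R}}|\omega-P|^{2}\leq CR^{2}\int_{B_{\lambda R}}\Sigma.
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $Z=\{j\leq k:|p_{j}|<R\}$, where $p_{j}=x_{j}(p)$. Let $\Omega$ be the product of the discs $\{|x_{j}|<2R\}$ for $j\in Z$ and $\{|x_{j}-p_{j}|<R\}$ for $j\notin Z$. Then $B_{R}\subset\Omega\subset B_{\lambda R}$. For $j\notin Z$, fix a branch of $w_{j}$ on $\Omega$.

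Suppose $a=b$, or $a,b\notin Z$. Then $g_{a\bar{b}}$ is a bounded single valued function on $\Omega\setminus D$ with $|dg_{a\bar{b}}|^{2}\leq C\Sigma$. It lies in $W^{1,2}(\Omega)$, because almost every line in a given direction misses $D$. Let $P_{a\bar{b}}$ be its mean over $\Omega$. The Euclidean Poincar\'e inequality on the convex set $\Omega$ gives
\begin{equation}\label{eq:entry}
\int_{\Omega}|g_{a\bar{b}}-P_{a\bar{b}}|^{2}\leq CR^{2}\int_{\Omega}\Sigma.
\end{equation}

Otherwise $a\neq b$ and one of $a,b$, call it $j$, lies in $Z$. Put $P_{a\bar{b}}=0$. By $(*)$, at every point of a circle $|x_{j}|=const$ in $\Omega\setminus D$ we have
\[
\bigl|1-e^{2\pi\sqrt{-1}\beta_{j}}\bigr|^{2}|g_{a\bar{b}}|^{2}\leq\Bigl(\oint|dg_{a\bar{b}}|\Bigr)^{2}\leq CR^{2}\int_{0}^{2\pi}\Sigma\,d\theta_{j}.
\]
Integrating over $\Omega$ gives \eqref{eq:entry} again.

By $(*)$, the constants $P_{a\bar{b}}$ define a single valued parallel form. Its matrix is block diagonal, and each block is the mean of a principal submatrix of $(g_{a\bar{b}})$. So $P\in\PP(B_{R})$.
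\end{proof}

\begin{proposition}\label{prop-decay}
There is $\alpha=\alpha(n,\B)\in(0,1)$ with the following property. For each compact $U'\subset U$ there are $R_{0},C'>0$ such that every ball $B_{R}(p)$ with $p\in U'$ and $R\leq R_{0}$ carries a parallel form $P$ with
\[
\sup_{B_{R}(p)}|\omega-P|\leq C'R^{\alpha}.
\]
\end{proposition}

\begin{proof}
The function $\sigma(R)=\inf_{P\in\PP(B_{R})}\sup_{B_{R}}v_{P}$ is nondecreasing and bounded by $C$. Suppose $B_{2\lambda R}\subset U$. Apply \eqref{eq:moser} on $B_{R/2}$ to the form given by Lemma \ref{lem-poincare}, and use \eqref{eq:vP}. Then apply \eqref{eq:green} on $B_{\lambda R}$ to an arbitrary $P\in\PP(B_{2\lambda R})$, for which $\sup_{B_{\lambda R}}v_{P}\geq\sigma(R/2)$. This gives
\[
\sigma(R/2)\leq CR^{2-2n}\int_{B_{\lambda R}}\Sigma+Cb_{0}R^{2}
\leq C_{1}\Bigl(\sup_{B_{2\lambda R}}v_{P}-\sigma(R/2)+b_{0}R^{2}\Bigr),
\]
with $C_{1}=C_{1}(n,\B,K)$. Taking the infimum over $P$, we get
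\[
\sigma(R/2)\leq\frac{C_{1}}{C_{1}+1}\,\sigma(2\lambda R)+b_{0}R^{2}.
\]
Choose $\alpha\in(0,1)$ with $(4\lambda)^{-2\alpha}>C_{1}/(C_{1}+1)$. Iteration gives $\sigma(R)\leq C'R^{2\alpha}$, uniformly for $p\in U'$. By \eqref{eq:vP} this proves the proposition, except that $\alpha$ depends on $K$.

To remove this dependence, fix $p\in U$. By what we have just proved, some ball around $p$ carries a parallel form $P$ with $P/2\leq\omega\leq2P$. Shrink the ball so that it meets only the components $\{z_{j}=0\}$ through $p$. By $(*)$, $P$ has no off-diagonal entries involving these indices. Rescale these $z_{j}$, and replace the other coordinates by suitable linear combinations of the remaining $w_{l}-w_{l}(p)$. This gives an adapted chart around $p$ in which $P$ is the model metric, so that $K=2$. The parallel forms are the same as before, and distances change by a bounded factor. The argument above, applied in the new chart, gives the estimate near $p$ with an exponent depending only on $n$ and $\B$. Finitely many such neighborhoods cover $U'$.
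\end{proof}

It remains to read off the H\"older continuity. Constants $C'$ may now depend on $U'$ and $\omega$. The coefficients of $\omega$ in the frame $\xi_{j}$ are
\[
h_{a\bar{b}}=e^{\sqrt{-1}((1-\beta_{b})\theta_{b}-(1-\beta_{a})\theta_{a})}\,g_{a\bar{b}}.
\]
They are bounded, so we only need to consider small distances. Let $p,q\in U'\setminus D$ and $R=2|p-q|$. If $a=b$ or $a,b>k$, then $h_{a\bar{b}}=g_{a\bar{b}}$, and the entry $P_{a\bar{b}}$ of a parallel form is constant on the connected set $B_{R}(p)\setminus D$. Proposition \ref{prop-decay} then gives $|h_{a\bar{b}}(p)-h_{a\bar{b}}(q)|\leq C'R^{\alpha}$.

In the remaining case, let $d(p)$ be the minimum of $|p_{j}|$ over $j\in\{a,b\}$ with $j\leq k$. The ball $B_{3d(p)}(p)$ contains a circle around the corresponding hyperplane, so $(*)$ forces $P_{a\bar{b}}=0$ for every parallel form on this ball. Hence
\begin{equation}\label{eq:vanish}
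|h_{a\bar{b}}(p)|\leq C'd(p)^{\alpha},
\end{equation}
which is the required vanishing along $D$. If $d(p)\leq R$, then \eqref{eq:vanish} bounds both $|h_{a\bar{b}}(p)|$ and $|h_{a\bar{b}}(q)|$ by $C'R^{\alpha}$. If $d(p)>R$, then $g_{a\bar{b}}$ has a single valued branch on $B_{R}(p)\setminus D$, with oscillation at most $C'R^{\alpha}$. The phase factor changes by at most $CR/d(p)$ between $p$ and $q$. So by \eqref{eq:vanish},
\[
|h_{a\bar{b}}(p)-h_{a\bar{b}}(q)|\leq C'R^{\alpha}+C'd(p)^{\alpha}\frac{R}{d(p)}\leq2C'R^{\alpha}.
\]
This proves Theorem \ref{thm-local}, and with it Theorem \ref{mainthm}. \qed

\section{Further discussions}

Theorem \ref{thm-local} is local and allows any Einstein constant and any real angles. It shows that, in dimension $n\geq2$, the H\"older continuity assumed in the definition of a conical \ka-Einstein metric in \cite{dBS} is automatic. A remark in that paper anticipates this, and proposes to adapt \cite{CW} using conic Schauder estimates.

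Two further statements of \cite{LinS} are not part of its main theorem, and we do not reprove them. One is the upper bound for the bisectional curvature of a background conic metric \cite[Theorem 1.2]{LinS}. The other is the explicit range $\alpha<\min\{1,\beta_{1}^{-1}-1,\dots,\beta_{m}^{-1}-1\}$ in \cite[Proposition 4.2]{LinS}. Our exponent comes from the constants of the linear theory in Lemma \ref{lem-linear} and is not explicit.

\end{document}
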